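# An elementary proof that tilting is Zariski local, and faithfully flat descent in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrbek, Šťovíček and Trlifaj proved that locally $n$-tilting, locally left $n$-tilting and locally kernel $n$-tilting quasi-coherent sheaves are Zariski local notions. We give a short proof. For tilting modules it uses only the definition, basic homological algebra and Zorn's lemma. The argument gives descent along every faithfully flat ring homomorphism, which they left open for tilting modules with $n>1$.

## Introduction

All rings are commutative. An *$\operatorname{Add}T$-coresolution of length $m$* of a module $X$ is an exact sequence $0\to X\to T_0\to\dots\to T_m\to0$ with all $T_i$ in $\operatorname{Add}T$, the class of summands of direct sums of copies of $T$. An $R$-module $T$ is *$n$-tilting* if

- **(T1)** $\operatorname{pd}T\le n$;
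- **(T2)** $\operatorname{Ext}^i_R(T,T^{(\kappa)})=0$ for all $i\ge1$ and all cardinals $\kappa$;
- **(T3)** $R$ has an $\operatorname{Add}T$-coresolution of length $n$.

Put
$$\mathcal B_T=\{N:\operatorname{Ext}^i_R(T,N)=0\text{ for all }i\ge1\},\qquad \mathcal A_T=\{M:\operatorname{Ext}^1_R(M,\mathcal B_T)=0\}.$$
A module is *left $n$-tilting* if it lies in $\mathcal A_T$ for some $n$-tilting $T$. It is *kernel $n$-tilting* if it lies in $\operatorname{Add}T$ for some $n$-tilting $T$.

**Theorem A** ([HST, Theorem 4.2 and Corollary 3.17]). *Fix $n\ge0$ and one of the properties "$n$-tilting", "left $n$-tilting", "kernel $n$-tilting". Let $\mathcal Q$ be a quasi-coherent sheaf on any scheme. If the $\mathcal O(U)$-module $\mathcal Q(U)$ has the property for all $U$ in one affine open cover, then it has the property for every affine open $U$.*

We prove the following stronger statement.

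**Theorem B.** *Each of the three properties is preserved by $-\otimes_RS$ when $R\to S$ is flat, and is reflected by it when $R\to S$ is faithfully flat.*

*Proof that B implies A.* Let $U=\operatorname{Spec}R$. Choose $f_1,\dots,f_m$ generating the unit ideal such that each $D(f_j)$ lies in a member of the cover. Open immersions are flat, so each $\mathcal Q(D(f_j))$ has the property. Over $S=\prod_jR_{f_j}$, modules, Ext and Add are computed componentwise. Hence $\mathcal Q(U)\otimes_RS=\prod_j\mathcal Q(D(f_j))$ has the property. Since $R\to S$ is faithfully flat, so does $\mathcal Q(U)$. ∎

### Previous work

The case of projective modules is due to Raynaud and Gruson [RG]. The proof of Theorem A in [HST] combines the finite type theorem for tilting classes, Hill families and relative Mittag-Leffler conditions with the classification of tilting classes by Thomason sets [APST, HŠ]. It also uses cotilting duality, the Hochster dual topology and localizing subcategories of the derived category.

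Faithfully flat descent of $n$-tilting modules is proved in [HST] for $n\le1$, for noetherian $R$, and for basic characteristic sequences. Breaz [Br] proved it for two-term silting complexes. Breaz, Hrbek and Modoi [BHM], working in derived categories, extended Zariski locality to bounded silting complexes. They also obtained descent over further rings, including those of finite pure global dimension. Both [HST] and [BHM] leave general descent of $n$-tilting modules open, and I know of no later solution.

### What is new

Sections 1–3 prove Theorem B for tilting modules without any of the machinery above, and without assuming the Raynaud–Gruson theorem. There are two steps.

1. A direct argument about linear equations (Lemma 2) shows that vanishing of Ext descends. This gives (T1) and (T2).
2. Lifting a map along a free presentation of the $R$-module $S$ shows that coresolutions descend (Proposition 5). This gives (T3), the condition missing from general descent in [HST].

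These sections also settle the left and kernel properties when the tilting $S$-module involved is extended from $R$. That is the case treated in [HST, Proposition 3.16]. The definitions, however, allow unrelated tilting modules on the members of a cover. Section 4 covers that case too. It is the only place where we use the finite type theorem. No result of [HST] and no classification theorem is used anywhere.

## 1. Standard facts

For a flat homomorphism $R\to S$, write $M'=M\otimes_RS$, and likewise for maps. Tensoring a projective resolution with $S$ gives
$$\operatorname{Ext}^i_S(M',L)\cong\operatorname{Ext}^i_R(M,L)\quad\text{for every $S$-module }L.\tag{1}$$

A submodule $N\subseteq L$ is *pure* if every finite system of $R$-linear equations with constants in $N$ that is solvable in $L$ is solvable in $N$. If $S$ is faithfully flat, then $N\subseteq N'$ is pure. Indeed, the obstruction to solving a system lies in the cokernel $C$ of a matrix $N^a\to N^b$, and $C\to C'$ is injective.

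Let $T$ be $n$-tilting. Clearly $\operatorname{Add}T\subseteq\mathcal A_T\cap\mathcal B_T$. The class $\mathcal B_T$ is closed under cosyzygies, so $\operatorname{Ext}^i(\mathcal A_T,\mathcal B_T)=0$ for all $i\ge1$. Consequently, every module with a finite $\operatorname{Add}T$-coresolution lies in $\mathcal A_T$.

The next lemma is well known (see [GT, Chapter 13]). We include its proof.

**Lemma 1.** *The class $\mathcal B_T$ is closed under products, direct sums, direct limits and tensoring with flat modules. Moreover, $\mathcal A_T\cap\mathcal B_T=\operatorname{Add}T$.*

*Proof.* Closure under products is clear. Let $N\in\mathcal B_T$. In (T3) we have $T_0/R\in\mathcal A_T$, so every map $R\to N$ extends to $T_0$. Hence the evaluation map $T^{(\operatorname{Hom}(T,N))}\to N$ is onto. It stays onto under $\operatorname{Hom}(T,-)$, so its kernel lies in $\mathcal B_T$ by (T2). If also $N\in\mathcal A_T$, this map splits, which proves the last assertion. In general, iterating gives a resolution of $N$ by modules in $\operatorname{Add}T$.

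By (T1) and dimension shifting, any module with a possibly infinite resolution by members of $\mathcal B_T$ lies in $\mathcal B_T$. Summing the resolutions just constructed therefore gives closure under direct sums. A direct limit has the bar resolution by direct sums of its terms, which gives closure under direct limits. Finally, if $P_\bullet$ is a free resolution of a flat module $D$, then $N\otimes P_\bullet$ resolves $N\otimes D$. ∎

## 2. Vanishing of Ext descends

Let $\mathcal H$ be a family of subsets of a set $H$, directed under inclusion. For a module $L$, put
$$L^{[\mathcal H]}=\bigcup_{H_0\in\mathcal H}L^{H_0}\subseteq L^H,$$
the module of functions $H\to L$ supported in some member of $\mathcal H$. We call it a *filter power* of $L$. It is a direct limit of products of copies of $L$, and the functor $L\mapsto L^{[\mathcal H]}$ is exact.

**Lemma 2.** *Suppose that $\operatorname{Ext}^1_R(M,-)$ vanishes on all filter powers of $L$. Then $\operatorname{Ext}^1_R(M,N)=0$ for every pure submodule $N\subseteq L$.*

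For countably presented $M$, results of this kind go back to Bazzoni and Herbera [BH]. For arbitrary $M$, Šaroch and Šťovíček [ŠŠ2] obtain this conclusion by singular compactness, assuming vanishing on a class that contains $L$ and is closed under products and direct limits. Our use of filter powers comes from [ŠŠ1] and [Š, Lemma 4.2]. The point here is that the correction $(*)$ below works for all basis elements *simultaneously*. A Zorn argument in the style of Kaplansky [K] then suffices.

*Proof.* Write $M=F/K$ with $F$ free on a basis $I$. For $J\subseteq I$, let $F_J$ be the span of $J$. Fix a homomorphism $c\colon K\to N$. We must extend it to $F\to N$. Call a homomorphism $F\to L$ that extends $c$ a *solution*.

**Step 1: correcting approximate solutions.** Let $H=\operatorname{Hom}(K,L)$. Let $\mathcal H$ consist of the sets
$$H_\Phi=\{h\in H:h|_\Phi\ne0\},\qquad \Phi\subseteq K\text{ finite}.$$
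The evaluation map $k\mapsto(h(k))_{h\in H}$ sends $K$ into $L^{[\mathcal H]}$. By hypothesis it extends to $s\colon F\to L^{[\mathcal H]}$.

For each $e\in I$, choose a finite set $\Phi_e\subseteq K$ such that $s(e)$ is supported in $H_{\Phi_e}$. The $h$-th component $s_h\colon F\to L$ extends $h$, and $s_h(e)=0$ whenever $h$ vanishes on $\Phi_e$. This gives:

> $(*)$ For every homomorphism $w\colon F\to L$ there is a solution $x$ such that $x(e)=w(e)$ for all those $e\in I$ for which $w=c$ on $\Phi_e$.

Indeed, take $x=w-s_h$ with $h=w|_K-c$.

**Step 2: moving the values into $N$.** Call $J\subseteq I$ *closed* if $\Phi_e\subseteq F_J$ for all $e\in J$. Unions of closed sets are closed. Since each $\Phi_e$ is finite, every element of $I$ lies in a countable closed set.

Consider pairs $(J,a)$ in which $J$ is closed and $a\colon F_J\to N$ is a homomorphism agreeing with $c$ on $\Phi_e$ for every $e\in J$. By Zorn's lemma there is a pair $(J,a)$ that is maximal under extension. Extend $a$ by zero on the other basis elements and apply $(*)$. This gives a solution $x_0$ extending $a$. If $J=I$, we are done.

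Otherwise choose a countable closed set $\{e_1,e_2,\dots\}\not\subseteq J$, with repetitions allowed. Put $J_r=J\cup\{e_1,\dots,e_r\}$. We construct solutions $x_r$ for $r\ge1$ such that
$$x_r(J_r)\subseteq N\qquad\text{and}\qquad x_r=x_{r-1}\text{ on }J_{r-1}.$$
Given $x_{r-1}$, we seek $w\colon F\to N$ with
$$w=x_{r-1}\text{ on }J_{r-1},\qquad w=c\text{ on }\Phi_{e_1}\cup\dots\cup\Phi_{e_r}.$$
Once the values on $J_{r-1}$ are substituted, the second condition is a finite linear system in the remaining values $w(e)$. Its constants lie in $N$, and $x_{r-1}$ solves it in $L$. So $w$ exists by purity.

Since $w$ extends $a$, it agrees with $c$ on $\Phi_e$ for every $e\in J_r$. By $(*)$ there is a solution $x_r$ equal to $w$ on $J_r$, as required.

The restrictions $x_r|_{F_{J_r}}$ glue to a map $a_\infty\colon F_{J_\infty}\to N$, where $J_\infty=\bigcup_rJ_r$ is closed. Each $x_r$ is a solution, so $a_\infty=c$ on $K\cap F_{J_\infty}$. Thus $(J_\infty,a_\infty)$ contradicts the maximality of $(J,a)$. ∎

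**Corollary 3.** *Let $R\to S$ be faithfully flat and let $V$ be a tilting $S$-module. If $M'\in\mathcal A_V$ and $N'\in\mathcal B_V$, then $\operatorname{Ext}^i_R(M,N)=0$ for all $i\ge1$.*

*Proof.* By Lemma 1, the filter powers of $N'$ lie in $\mathcal B_V$. By (1), $\operatorname{Ext}^i_R(M,-)$ vanishes on them. Apply Lemma 2 to an $(i-1)$-st syzygy of $M$ and the pure submodule $N\subseteq N'$. ∎

For $V=S$, the corollary says that projectivity descends. This is the Raynaud–Gruson theorem.

## 3. Tilting modules

**Proposition 4.** *Let $R\to S$ be flat and let $T$ be an $n$-tilting $R$-module. Then $T'$ is $n$-tilting, and*
$$M\in\mathcal A_T\Rightarrow M'\in\mathcal A_{T'},\qquad M\in\operatorname{Add}T\Rightarrow M'\in\operatorname{Add}T'.$$
*If $S$ is faithfully flat, both converses hold.*

*Proof.* Conditions (T1) and (T3) are preserved by flat base change. By Lemma 1, $T^{(\kappa)}\otimes_RS\in\mathcal B_T$, so (1) gives (T2). By (1) again, $\mathcal B_{T'}$ consists of the $S$-modules that lie in $\mathcal B_T$ as $R$-modules. The first implication follows, and the second is clear.

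Let $S$ be faithfully flat and $M'\in\mathcal A_{T'}$. For $N\in\mathcal B_T$ we have $N'\in\mathcal B_{T'}$ by Lemma 1, so $\operatorname{Ext}^1_R(M,N)=0$ by Corollary 3. Thus $M\in\mathcal A_T$. If $M'\in\operatorname{Add}T'$, then Corollary 3 also gives $M\in\mathcal B_T$, so $M\in\operatorname{Add}T$. ∎

**Proposition 5.** *Let $R\to S$ be faithfully flat and let $T$ be an $R$-module such that $T'$ is $n$-tilting. Then $T$ is $n$-tilting.*

*Proof.* An $n$-th syzygy of $T$ becomes projective over $S$, so it is projective. This is (T1). Corollary 3 with $V=T'$, $M=T$ and $N=T^{(\kappa)}$ gives (T2). Condition (T3) is the case $X=R$, $m=n$ of the following claim.

*Claim. If $X'$ has an $\operatorname{Add}T'$-coresolution of length $m$, then $X$ has an $\operatorname{Add}T$-coresolution of length $m$.*

Adding a complement to the first term of the given coresolution, we obtain an exact sequence
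$$0\to X'\xrightarrow{u}W'\to Y\to0,$$
where $W$ is a direct sum of copies of $T$ and $Y$ has an $\operatorname{Add}T'$-coresolution of length $\max(m-1,0)$. In particular, $X',Y\in\mathcal A_{T'}$.

Let $R^{(S)}\to S$ be the canonical surjection from the free $R$-module on the set $S$. Since $S$ is flat, the kernel $D$ is flat and the sequence
$$0\to W\otimes_RD\to W^{(S)}\xrightarrow{\pi}W'\to0$$
is exact. By Lemma 1, $(W\otimes_RD)'=W'\otimes_SD'$ lies in $\mathcal B_{T'}$. Hence $\operatorname{Ext}^1_R(X,W\otimes_RD)=0$ by Corollary 3. The composite $X\to X'\xrightarrow{u}W'$ therefore lifts along $\pi$ to a map
$$g\colon X\to W^{(S)}.$$

The $S$-linear extension of $\pi$ is
$$\bar\pi\colon (W')^{(S)}\to W',\qquad (w_s)_s\mapsto\sum_s s\,w_s,$$
and $\bar\pi g'=u$. The summand indexed by $s=1$ splits $\bar\pi$, so $\ker\bar\pi\in\operatorname{Add}T'$. Since $u$ is injective, so is $g'$, and there is an exact sequence
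$$0\to\ker\bar\pi\to\operatorname{coker}g'\to Y\to0.$$
It splits because $Y\in\mathcal A_{T'}$.

By faithful flatness, $g$ is injective. We thus have an exact sequence
$$0\to X\xrightarrow{g}W^{(S)}\to X_1\to0$$
in which $X_1'\cong\ker\bar\pi\oplus Y$ has an $\operatorname{Add}T'$-coresolution of length $\max(m-1,0)$.

If $m=0$, then $X_1'$ and $X'$ both lie in $\operatorname{Add}T'$. The sequence splits by Corollary 3, so $X\in\operatorname{Add}T$. If $m>0$, apply induction on $m$ to $X_1$ and splice. ∎

This proves Theorems A and B for tilting modules, and ascent for all three properties.

## 4. Tilting modules that are not extended from the base

It remains to descend the left and kernel properties when the tilting $S$-module is arbitrary.

**Proposition 6.** *Let $R\to S$ be faithfully flat and let $V$ be any $n$-tilting $S$-module. There is an $n$-tilting $R$-module $T$ with*
$$\mathcal A_T=\{M:M'\in\mathcal A_V\}.$$

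This completes Theorem B. The left property descends at once. If $M'\in\operatorname{Add}V$, then $M\in\mathcal A_T$. Also $T'\in\mathcal A_V$ and $M'\in\mathcal B_V$, so $M\in\mathcal B_T$ by Corollary 3. Hence $M\in\operatorname{Add}T$.

We use three standard tools.

**Finite type.** Call a module *$n$-perfect* if it has a resolution of length at most $n$ by finitely generated projectives. Over any ring, the classes $\mathcal B_T$ with $T$ $n$-tilting are exactly the classes
$$\mathcal G^{\perp_\infty}=\{N:\operatorname{Ext}^j(G,N)=0\text{ for all }G\in\mathcal G,\ j\ge1\},$$
where $\mathcal G$ is a set of $n$-perfect modules ([AHT, BŠ]; see [GT, Chapter 13]).

**Character modules.** Write $N^+=\operatorname{Hom}_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$. The embedding $N\subseteq N^{++}$ is pure, and the dual of a pure embedding is a split surjection. For $n$-perfect $G$,
$$\operatorname{Ext}^j(G,Z^+)\cong\operatorname{Tor}_j(G,Z)^+,\qquad \operatorname{Tor}_j(G,N^+)\cong\operatorname{Ext}^j(G,N)^+.\tag{2}$$

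**Koszul cohomology.** For a finite sequence $x$ of ring elements, let $K^\bullet(x)$ be its cochain Koszul complex, and put $H^j(x;Y)=H^j(K^\bullet(x)\otimes Y)$. Then $H^0(x;Y)$ is the submodule $Y[x]$ of elements killed by $x$. If $E^\bullet(Y)$ is the minimal injective resolution of $Y$, then
$$H^j(x;Y)=0\text{ for all }j\le i\iff E^j(Y)[x]=0\text{ for all }j\le i.\tag{3}$$
To see this, put $E=E^0(Y)$. By essentiality, $Y[x]=0$ if and only if $E[x]=0$. In that case $H^j(x;E)\cong\operatorname{Hom}(H_j(x),E)=0$ for all $j$, because $x$ kills the Koszul homology $H_j(x)$. Hence $H^{j+1}(x;Y)\cong H^j(x;E/Y)$, and (3) follows by induction.

The use of injective envelopes and truncated Koszul complexes below is borrowed from [APST, HŠ].

*Proof of Proposition 6.* Write $\mathcal B_V=\mathcal G^{\perp_\infty}$ with $\mathcal G$ a set of $n$-perfect $S$-modules. Put
$$\mathcal C_i=\{Z\in\operatorname{Mod}S:\operatorname{Tor}^S_j(G,Z)=0\text{ for all }G\in\mathcal G,\ j>i\}.$$
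These classes are closed under products and direct limits, and $S\in\mathcal C_0\subseteq\dots\subseteq\mathcal C_n=\operatorname{Mod}S$.

**Step 1: if $Z\in\mathcal C_i$ has injective envelope $E$, then $E\in\mathcal C_i$, and hence $E/Z\in\mathcal C_{i+1}$.**

Let $P_\bullet$ be a finite resolution of $G\in\mathcal G$ by finitely generated projectives. Suppose that the highest nonzero homology of $P_\bullet\otimes E$ is in a degree $j>i$. This is a bounded complex of injectives, exact above degree $j$. Its module of boundaries in degree $j$ is therefore injective, and has a nonzero complement $C$ in the cycles.

Since $P_j\otimes Z$ is essential in $P_j\otimes E$, the module $C$ contains a nonzero cycle of $P_\bullet\otimes Z$. That cycle is a boundary because $Z\in\mathcal C_i$. This is a contradiction.

**Step 2: construction of $T$.**

For $i<n$, let $\Sigma_i$ be the set of finite sequences $x$ in $R$ such that $Z[x]=0$ for every $Z\in\mathcal C_i$. Put
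$$\mathcal D=\{Y\in\operatorname{Mod}R:H^j(x;Y)=0\text{ whenever }j\le i<n\text{ and }x\in\Sigma_i\}.$$
If $Z\in\mathcal C_0$, then $E^j(Z)\in\mathcal C_j$ by Step 1. So (3), applied over $S$, gives $\mathcal C_0\subseteq\mathcal D$. In particular $S\in\mathcal D$, and then $R\in\mathcal D$ by faithful flatness.

Consequently, for $i<n$ and $x\in\Sigma_i$, there is an exact sequence
$$0\to K^0(x)\to\dots\to K^{i+1}(x)\to G_{x,i}\to0,$$
which defines an $n$-perfect $R$-module $G_{x,i}$. Choose an $n$-tilting $T$ with $\mathcal B_T=\{G_{x,i}:i<n,\ x\in\Sigma_i\}^{\perp_\infty}$.

We have $\operatorname{Tor}_k^R(G_{x,i},Y)=H^{i+1-k}(x;Y)$ for $k\ge1$. By (2),
$$N\in\mathcal B_T\iff N^+\in\mathcal D.$$
Similarly, $L\in\mathcal B_V$ if and only if $L^+\in\mathcal C_0$. Hence $\mathcal B_V\subseteq\mathcal B_T$. By (1), $M\in\mathcal A_T$ implies $M'\in\mathcal A_V$.

**Step 3: each $Y\in\mathcal D$ has an exact sequence $0\to Y\to Y^0\to\dots\to Y^n\to0$ in which $Y^i$ is a pure $R$-submodule of some $Z_i\in\mathcal C_i$.**

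Take $Y^i=E^i(Y)$ for $i<n$, and let $Y^n$ be the $n$-th cosyzygy. For $i=n$, use $Z_n=(Y^n)'$.

Let $i<n$, and let $0\ne e\in Y^i$ have annihilator $\mathfrak a$. By (3), no finite sequence in $\mathfrak a$ belongs to $\Sigma_i$. So for each finite subset $x\subseteq\mathfrak a$ there are $Z_x\in\mathcal C_i$ and $0\ne z_x\in Z_x[x]$. These elements define a nonzero element $z$, killed by $\mathfrak a$, of
$$Z=\varinjlim_x\prod_{y\supseteq x}Z_y\in\mathcal C_i,$$
where $x$ and $y$ range over the finite subsets of $\mathfrak a$.

The $S$-injective envelope $E_e$ of $Z$ lies in $\mathcal C_i$ by Step 1. It is $R$-injective by (1), so $e\mapsto z$ extends to an $R$-linear map $Y^i\to E_e$. Together these maps embed $Y^i$ in $Z_i=\prod_{e\ne0}E_e\in\mathcal C_i$. The embedding splits because $Y^i$ is injective.

**Step 4: if $M'\in\mathcal A_V$, then $M\in\mathcal A_T$.**

Let $N\in\mathcal B_T$. Apply Step 3 to $N^+$ and dualize. This gives an exact sequence
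$$0\to L_n\to\dots\to L_0\to N^{++}\to0\tag{4}$$
in which $L_i$ is an $R$-module summand of $Z_i^+$.

By (2), $\operatorname{Ext}^j_S(G,Z_i^+)=0$ for $G\in\mathcal G$ and $j>i$. The same holds for every filter power $(Z_i^+)^{[\mathcal H]}$, since $G$ is $n$-perfect. An $i$-th cosyzygy of this filter power therefore lies in $\mathcal B_V$. By (1),
$$\operatorname{Ext}^{i+1}_R\bigl(M,L_i^{[\mathcal H]}\bigr)=0\qquad(0\le i\le n).$$
Apply the exact functor $(-)^{[\mathcal H]}$ to (4). Dimension shifting gives $\operatorname{Ext}^1_R\bigl(M,(N^{++})^{[\mathcal H]}\bigr)=0$ for every $\mathcal H$. Since $N$ is pure in $N^{++}$, Lemma 2 gives $\operatorname{Ext}^1_R(M,N)=0$. ∎
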